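# When Fairness Can Replace Counting in Weak Asynchronous Models of Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Reiter divided the weak asynchronous models of distributed computing into seven classes and determined all inclusions between them except two. Both ask whether devices that cannot count their neighbors can make up for this with strong fairness and acceptance by stable consensus, and both were conjectured to fail. We refute the conjecture by proving that the class Daf is strictly contained in dAF. We prove the other inclusion, of DAf in dAF, on the graphs without a K_{t,t} subgraph, for every t. This completes the classification on these graphs. We also show that dAF is as expressive as the strongest class on graphs with an induced path of logarithmic length, and hence on almost all graphs. The inclusion of DAf in dAF on arbitrary graphs remains open.

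## 1 Introduction

A network of cells, molecules, or very small robots is often modeled by placing a copy of the same finite-state device at every node of a graph. The devices have no identifiers, and must decide together whether the graph has a given property. Esparza and Reiter [4] showed that the expressive power of such *distributed automata* depends on three choices:

- *Detection.* A node sees which states occur among its neighbors (d), or how often they occur, up to a fixed bound (D).
- *Acceptance.* A node's verdict is final (a), or may be revised until a consensus stabilizes (A).
- *Fairness.* The scheduler merely activates every node infinitely often (f), or it produces every finite pattern of activations infinitely often (F).

The classes daf and daF coincide, and the seven resulting classes are distinct. Two comparisons were left open in [4]: is Daf contained in dAF, and is DAf? Esparza and Reiter gave a positive answer for graphs of bounded degree, and conjectured that on arbitrary graphs both answers are negative. Czerner et al. [3] later determined which properties of the label counts each class can decide, and Principato et al. [9] settled the decidability of emptiness. To our knowledge both comparisons have remained open, and the diagram in [9] contains neither inclusion.

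We prove three results.

1. **The conjecture is false.** On arbitrary graphs, Daf is strictly contained in dAF (Theorem 12).
2. **On K_{t,t}-free graphs, DAf is strictly contained in dAF.** This determines every inclusion between the seven classes on these graphs (Theorem 13). For suitable t they include all forests, all planar graphs, and any family of bounded degeneracy. The simulation works even for DAF-automata, provided their answer does not depend on the exact number of identical parts of the graph once that number is large (Theorem 5).
3. **On graphs with an induced path of logarithmic length, dAF and DAF coincide** (Theorem 14). This covers the bounded-degree case of [4], and also almost all graphs.

We do not settle whether DAf is contained in dAF on all graphs.

The bounded-degree simulation of [4] gives distinct colors to the neighbors of each node, which is impossible with finitely many colors when degrees are unbounded. We instead let a constant-size coloring encode an elimination tree. The network distinguishes nodes by their position in this tree and by the shape of the subtrees around them. Nodes that it still cannot distinguish lie in surplus copies of a subgraph, and can be treated as one node.

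Several ingredients are borrowed. Orienting a network by heights modulo 3 is used by Itkis and Levin [6], and our waves are Segall's propagation of information with feedback [11]. Exposing distinct neighbors by recoloring, and restarting after an error, occur in [3, 4]. Vertex rankings [1] and the pruning of identical subtrees [8] are standard. Courcelle [2] encodes edge sets of sparse graphs by vertex colors, for a decoder with the power of monadic second-order logic. Section 6 uses a known total to certify a set, as in inductive counting [5, 12]. Set and multiset detection have also been compared for alternating local certification [7] and, with unbounded memory, on random graphs [10].

Section 2 recalls the model. Section 3 develops a way of programming dAF-automata, and Section 4 gives the main simulation. Section 5 draws the consequences for the classification, and Section 6 treats long induced paths. The Appendix contains the proofs that the main text only sketches or omits.

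## 2 Distributed automata

Graphs are finite, undirected, and connected. They have at least two nodes, which carry labels from a finite alphabet. For a set X of nodes, N(X) is the set of nodes with a neighbor in X. For t ≥ 2, let 𝓕_t be the set of graphs that have no K_{t,t} subgraph, induced or not.

**Machines.** A machine has a finite set of states, disjoint subsets of accepting and rejecting states, and a counting bound β ≥ 1. The initial state of a node is a function of its label. When selected, a node computes its next state from its own state and the number of its neighbors in each state, capped at β. The machine is *non-counting* if β = 1, and *halting* if accepting and rejecting states are never left. A configuration is a *1-consensus* if all nodes accept, and a *0-consensus* if all reject.

**Automata.** In each step the scheduler selects an arbitrary set of nodes (*liberal* selection) or a single node (*exclusive* selection). A schedule is *weakly fair* if it selects every node infinitely often. It is *strongly fair* if it contains every finite sequence of permitted selections infinitely often.

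An automaton is a machine with a type of scheduler such that every graph has an *answer* b ∈ {0,1}: every fair run eventually visits only b-consensus configurations. Its language consists of the graphs with answer 1. We write 𝒢(xyz) for the languages of xyz-automata with liberal selection, and L(G) ∈ {0,1} for the membership of G in L.

**Known facts.** The classes are closed under complement and intersection, by exchanging verdicts and by taking products. We also use the following results of [4].

- Capitalizing a letter can only enlarge a class (Lemma 3 there).
- Under strong fairness, liberal and exclusive selection yield the same languages (Theorems 6 and 7).
- The configurations that a strongly fair run visits infinitely often form a *bottom component*, that is, a strongly connected set with no outgoing step (a consequence of Lemma 2).

Call a configuration *b-stable* if only b-consensus configurations are reachable from it. Every finite schedule extends to a strongly fair one. Hence a strongly fair automaton answers b if and only if it can reach a b-stable configuration.

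## 3 Strong fairness provides global control

**Set programs.** A set program has finitely many *registers*, each holding a set of nodes, and finitely many *locations*. Every location has an output bit and an instruction of one of four forms:

- assign to X a Boolean combination of registers and label classes;
- assign N(Y) to X, where X and Y are different registers;
- guess an arbitrary value for X;
- branch on whether X is empty.

A program state consists of a location and the register contents. The program *recognizes* L if the following holds on every graph G: in every bottom component that is reachable from the start location, with any register contents, all outputs equal L(G).

**Theorem 1.** *Every language recognized by a set program belongs to 𝒢(dAF).*

*Proof sketch.* The nodes maintain heights modulo 3. Competing local minima can detect each other and then move up, until only one is left. This node executes the program, one instruction per wave through the network. ∎

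**Certificates.** A *routine* is a program fragment that initializes its own working registers and may succeed, fail, or run forever. It can branch nondeterministically by guessing a set and testing it.

A *scheme* specifies finitely many kinds of certificates. Each kind has an answer b ∈ {0,1}, a tuple of registers that holds the certificate, and two routines that leave these registers unchanged, the *check* and the *attack*. A certificate is *valid* if some execution of the check succeeds and no execution of the attack does. Several checks are combined by running them in sequence, and several attacks by choosing one nondeterministically.

**Lemma 2.** *Suppose that every graph G has a valid certificate, and that all its valid certificates have answer L(G). Then L ∈ 𝒢(dAF).*

*Proof.* We give a program with two phases. Phase 1 guesses a kind and a certificate and runs the check. Success leads to Phase 2. Phase 1 restarts on failure, and may restart before any instruction.

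Phase 2 outputs the answer of the certificate and runs the attack. Success leads to Phase 1. The attack restarts on failure, and may restart before any instruction.

The states of Phase 2 with a valid certificate form a set that cannot be left and has the correct output. From every other reachable state the program can return to Phase 1, and from there it can enter this set. So the set contains all reachable bottom components, and Theorem 1 applies. ∎

**Simulating a counting automaton.** A partition (Z_x) of the nodes of G, indexed by the nodes x of a graph H, *presents* H if the nodes of Z_x have the label of x, and N(Z_x) is the union of the Z_y over the neighbors y of x. A *picker* for the partition is a routine whose successful executions return exactly its classes.

**Lemma 3.** *Fix a DAF-automaton A, a bit b, and a routine P. There are additional certificate registers, a check, and an attack with the following property. Whenever P is a picker for a presentation of H, the additional registers have a valid content if and only if A answers b on H.*

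*Proof.* Assume that A uses exclusive selection. Represent a configuration of A on H by one register per state, holding the union of the corresponding classes.

To simulate a step, pick a class Z and set W := N(Z). While W is nonempty, pick a class, fail unless it is contained in W, and remove it from W. Keep the number of removed classes in each state, capped at β, in the finite control. Finally, move Z to the register of its new state. The successful executions are exactly the steps of A on H.

The certificate is a tuple C of state registers. The check simulates A from the initial configuration for any number of steps, and succeeds if it arrives at C. The attack simulates A from C, and succeeds if it finds a configuration that is not a b-consensus. Thus C is valid exactly when it represents a reachable b-stable configuration. ∎

## 4 Counting can be simulated in the absence of large bicliques

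Let k ≥ 1. Disjoint nonempty node sets K_0, …, K_k of G are *clones* if no edge joins two of them, and there are label-preserving isomorphisms φ_i: G[K_0] → G[K_i] such that u and φ_i(u) always have the same neighbors outside K_0 ∪ … ∪ K_k.

The graph G − K_0 is then a homomorphic image of G, so it is connected and has an edge. A language L has *clone threshold k* if L(G) = L(G − K_0) whenever K_0, …, K_k are clones in G.

**Lemma 4.** *The language of a DAf-automaton with counting bound β has clone threshold β.*

*Proof.* Consider the runs on G and G − K_0 that select all nodes in every step. Both are weakly fair. By induction on time, u and φ_i(u) have the same state in G, and every node of G − K_0 has the same state in both runs. Indeed, a node that loses a neighbor u ∈ K_0 keeps the β neighbors φ_1(u), …, φ_β(u) in the same state, so its capped counts do not change. Hence the two answers agree. ∎

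The main result of this section is the following.

**Theorem 5.** *If L ∈ 𝒢(DAF) has a clone threshold, then L ∩ 𝓕_t ∈ 𝒢(dAF) for every t ≥ 2.*

The threshold cannot be dropped, since the stars with an even number of leaves form a language in 𝒢(DAF) that is not in 𝒢(dAF) [4, Propositions 16 and 18].

### 4.1 Listing partitions

A deterministic routine *lists* a sequence of sets if it writes them to a register one after another and then stops. Such a routine can serve as a for-loop. Loops can be nested to any fixed depth, using separate registers. The *atoms* of a family of sets are the classes of nodes that belong to the same members of the family.

**Lemma 6.** *(a) If a family can be listed, then so can its atoms.*

*(b) Suppose that we can list a partition into nonempty layers L_1, …, L_m, and a second partition 𝒫. Let → be a relation that always leads to an earlier layer, or always to a later one. Suppose that, for any subset of a layer, we can compute its successors and its predecessors in any given layer. Define*

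> *type(v) = (layer of v, 𝒫-class of v, {type(u) : v → u}).*

*Then the classes of nodes of equal type can be listed, layer by layer.*

*Proof sketch.* Part (b) has a natural recursive algorithm. Its pending calls work on different layers, so the entire call stack fits into two registers. ∎

### 4.2 Encoding an elimination tree

Take two colorings τ: V → {0, …, t} and κ: V → {1, …, t}, stored in registers. They define *batches* B_0, B_1, … as follows. Let B_0 = τ⁻¹(0). Let B_{j+1} consist of the nodes v outside B_0, …, B_j such that exactly τ(v) of these batches contain a neighbor of v. Stop at the first empty batch.

The batches can be listed by keeping at each node a counter capped at t + 1. If they cover V, define

> name(v) = (batch of v, κ(v), {name(u) : u is a neighbor of v in an earlier batch}).

By Lemma 6(b), the classes of equal name can be listed batch by batch, say as R_1, …, R_m. The nodes of R_i have *rank* i. The ranks form a *ranking* if every path between two distinct nodes of equal rank contains a node of smaller rank.

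**Lemma 7.** *Every G ∈ 𝓕_t has colorings τ and κ for which the batches cover V and the ranks form a ranking.*

*Proof.* We construct the batches first. Let B_0 consist of one node, and give it the value τ = 0. Suppose that B_0, …, B_j have been chosen. For each remaining node v, let e_j(v) be the number of these batches that contain a neighbor of v. Treat each component K of the remaining graph as follows.

1. If K contains nodes with e_j(v) = t, put all of them into B_{j+1}.
2. Otherwise, put into B_{j+1} one node of K that has a neighbor in B_j.

The node in case 2 exists, because K arises by deleting B_j from a connected set that meets B_j. Set τ(v) = e_j(v) for v ∈ B_{j+1}. This value is at most t, since a node is removed as soon as its count reaches t.

Every v ∈ B_{j+1} has a neighbor in B_j. In case 1 this holds because v would otherwise have been removed earlier. So j is the first index at which the count of v reaches τ(v). It follows that τ defines exactly the batches we constructed.

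Next, group the nodes of B_{j+1} ∩ K by their sets of neighbors in earlier batches. In case 1 the members of a group have at least t common neighbors, so the group has fewer than t members. In case 2 it has one member. Choose κ to be injective on every group.

We claim that two nodes v, v′ ∈ B_j with the same name are equal if they are connected within B_j ∪ B_{j+1} ∪ ⋯. We use induction on j, the case j = 0 being trivial. Let u ∈ B_i be a neighbor of v with i < j. Then v′ has a neighbor u′ with the same name as u. The nodes u and u′ are connected through v and v′ within B_i ∪ B_{i+1} ∪ ⋯, so u = u′ by induction.

By symmetry, v and v′ have the same neighbors in earlier batches, and so belong to the same group. Since κ(v) = κ(v′), they are equal.

Every path between distinct nodes of the same name therefore meets an earlier batch, whose nodes have smaller rank. ∎

Given a ranking, let D(v) be the component of v in the subgraph induced by the nodes of rank at least rank(v). Then v is the unique node of least rank in D(v), and any two of these sets are nested or disjoint. Hence they are the subtrees of a rooted tree on V, the *elimination tree*. Ranks increase strictly from parent to child, and every edge of G joins a node to one of its ancestors. In particular:

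> (∗) A neighbor of v of smaller rank i is the unique ancestor of v of rank i.

A program can navigate this tree. For X ⊆ R_i, it computes D(X) = ⋃_{v∈X} D(v) by flooding from X within the ranks ≥ i. Looping over the ranks gives the set D⁺(X) of proper descendants of any set X. For X ⊆ R_i, the children of X are D⁺(X) ∖ D⁺(D⁺(X)). To find the parents in R_i of a set Y, intersect Y with the children of R_i, flood within the ranks ≥ i, and intersect with R_i.

The tree also lets us detect bicliques without isolating single nodes.

**Lemma 8.** *Given a ranking, G contains K_{t,t} if and only if there are disjoint nonempty sets X_1, …, X_t, Y_1, …, Y_t, each contained in one rank class, such that X_i ⊆ N(Y_j) and Y_j ⊆ N(X_i) for all i, j.*

*Proof.* If G contains K_{t,t}, take singletons. Conversely, assume by symmetry that Y_1 has the largest rank among the sets. A node of Y_1 has neighbors x_i ∈ X_i, and all of them are its ancestors. Say x_1 is the deepest of them, and choose neighbors y_j ∈ Y_j of x_1.

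Each y_j is an ancestor or a descendant of x_1, so it lies on a common branch with each x_i. The deeper of x_i and y_j has a neighbor in the set containing the other. By (∗), that neighbor is the other node. Thus every x_i is adjacent to every y_j. ∎

### 4.3 Removing surplus clones

Fix a ranking and a third coloring ι: V → {1, …, k}, the *index*. Define, from the leaves upward:

- the *base* of v: its rank, its label, and the set of smaller ranks that occur among its neighbors;
- the *body* of v: its base and the set of shapes of its children;
- the *shape* of v: its body and its index.

The *address* of v is the sequence of shapes on the tree path from the root to v.

Each of these four partitions can be listed, by Lemma 6. The base classes are the atoms of the rank classes, the label classes, and the sets N(R_i) ∩ (R_{i+1} ∪ … ∪ R_m). The shape classes come from part (b), applied to the child relation with 𝒫 given by base and index. The body classes are the atoms of the base classes and the parent sets of the shape classes. The address classes are the atoms of the sets D(Z), where Z ranges over the shape classes.

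Call ι *proper* if it satisfies two conditions:

- **(I1)** Two distinct siblings with the same shape have index k.
- **(I2)** Every non-root node of index i > 1 has a sibling with the same body and index i − 1.

A proper ι always exists. Work upward from the leaves, and number each set of siblings of equal body 1, 2, …, k, k, k, ….

**Lemma 9.** *If ι is proper, then the address classes present a graph H that is obtained from G by repeatedly deleting one of k + 1 clones.*

*Proof.* By (∗), a node u is adjacent to an ancestor w exactly when the base of u lists the rank of w. Together with the tree, the bases therefore determine all edges. This remains true when subtrees are deleted.

Suppose that two siblings have the same shape. Choose such a pair v_0, v_k of largest rank. By (I1) both have index k. By (I2) they have siblings v_1, …, v_{k−1} with the same body and with indices 1, …, k − 1.

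By the choice of the rank, no node in the subtree of any v_i has two children of the same shape. Equality of the bodies thus gives base-preserving isomorphisms between these k + 1 subtrees. Edges leaving the subtrees go only to their common ancestors, so the subtrees are clones.

Delete the subtree of v_0. Since v_k remains, this preserves the shapes and addresses of the remaining nodes, the set of addresses that occur, and properness. Repeat until siblings always have different shapes. In the resulting graph H, every address of G occurs exactly once.

Now let u be a node of G or H with address a, and let a′ be an address that occurs. If a′ is a proper prefix of a, then u has an ancestor with address a′. If a′ properly extends a, then u has a descendant with address a′, because a shape determines the shapes of the children.

Hence u has a neighbor with address a′ if and only if one of the two addresses is a proper prefix of the other, and the last base of the longer one lists the last rank of the shorter one. This condition depends only on a and a′, and is the same in G and H. Addresses also determine labels, so the address classes present H. ∎

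### 4.4 The simulation

*Proof of Theorem 5.* Let A be a DAF-automaton for L, and let k be a clone threshold. We apply Lemma 2 to the following scheme.

A *biclique certificate* has answer 0 and consists of sets X_1, …, X_t, Y_1, …, Y_t. The check tests that they are nonempty and disjoint, and that X_i ⊆ N(Y_j) for all i, j. The attack tries to split one of them into two nonempty parts. The certificate is valid exactly when the sets are singletons forming a K_{t,t}.

A *tree certificate* with answer b ∈ {0,1} consists of τ, κ, ι, and the registers of Lemma 3. The picker lists the address classes and stops at an arbitrary one. The check has three parts:

1. Test that the batches cover V.
2. Test (I2): for every body class and every i > 1, the parents of its nodes of index i must be among the parents of its nodes of index i − 1.
3. Run the check of Lemma 3.

The attack chooses one of four options:

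1. Guess X ⊆ R_i, and succeed if flooding from X within the ranks ≥ i reaches R_i ∖ X.
2. Guess sets, and succeed if they satisfy the condition of Lemma 8.
3. Guess a subset X of a shape class Z of index less than k, and succeed if a node of X and a node of Z ∖ X have the same parent.
4. Run the attack of Lemma 3.

Suppose that a tree certificate is valid. The batches cover V, and the ranks form a ranking because the first attack cannot succeed. So all routines that navigate the tree work as described. The second attack cannot succeed, so G ∈ 𝓕_t. The second check and the third attack ensure that ι is proper. By Lemmas 9 and 3, A answers b on H. Since k is a clone threshold, b = L(H) = L(G).

Conversely, let G ∈ 𝓕_t. Lemma 7, a proper ι, and Lemma 3 provide a valid tree certificate. Every graph outside 𝓕_t has a valid biclique certificate. Thus valid certificates always exist, and their answer is the membership of G in L ∩ 𝓕_t. ∎

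Lemma 4 and Theorem 5 together give:

**Corollary 10.** *If L ∈ 𝒢(DAf), then L ∩ 𝓕_t ∈ 𝒢(dAF) for every t ≥ 2.*

## 5 The refined classification

For halting automata the restriction to 𝓕_t costs nothing, by the following observation of Czerner et al. [3]. We include a proof in the Appendix.

**Lemma 11.** *A DaF-automaton gives the same answer on all graphs that contain a cycle.*

**Theorem 12.** *𝒢(Daf) ⊆ 𝒢(DAf) ∩ 𝒢(DaF) ⊊ 𝒢(dAF).*

*Proof.* The first inclusion is known. Let L ∈ 𝒢(DAf) ∩ 𝒢(DaF). By Lemma 11 and closure under complement, we may assume that L contains only trees. Then L = L ∩ 𝓕_2, which belongs to 𝒢(dAF) by Corollary 10.

For strictness, consider the graphs that contain a black node. Flooding recognizes this language in dAf, while Lemma 11 excludes it from 𝒢(DaF). ∎

To compare the classes on 𝓕_t, we replace every language L by L ∩ 𝓕_t.

**Theorem 13.** *On 𝓕_t, for every t ≥ 2, the inclusions between the seven classes are exactly those that follow by transitivity from*

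> daf ⊊ dAf ⊊ DAf ⊊ dAF ⊊ DAF,
>
> daf ⊊ Daf ⊊ DaF ⊊ DAF,
>
> Daf ⊊ DAf.

*Proof.* The inclusion of DAf in dAF is Corollary 10, and the other inclusions are known. Any inclusion that does not follow from the list would imply one of the four inclusions refuted below. The separating languages are those of [4], and all graphs involved lie in 𝓕_2.

- *dAf ⊈ DaF.* A dAf-automaton can detect a black node. By Lemma 11, no DaF-automaton distinguishes a white triangle from a black one.
- *Daf ⊈ dAf.* The stars form a Daf-language, whereas a dAf-automaton gives the same answer on all unlabeled graphs [4, Propositions 13 and 14].
- *dAF ⊈ DAf.* A dAF-automaton recognizes the triangle labeled 0, 1, 2 [4, Proposition 15]. When all nodes are always selected, a DAf-automaton behaves identically on this triangle and on the hexagon labeled 0, 1, 2, 0, 1, 2.
- *DaF ⊈ dAF.* The stars with an even number of leaves form a DaF-language [4, Proposition 16]. If a dAF-language agreed with it on 𝓕_t, then intersecting with the dAF-language of stars would put it in 𝒢(dAF). This contradicts [4, Proposition 18]. ∎

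## 6 A long induced path makes counting redundant

Let ℓ(G) be the number of nodes of a longest induced path of G. For an integer c ≥ 1, let 𝓛_c be the set of graphs with |V| < 2^{cℓ(G)}.

**Theorem 14.** *If L ∈ 𝒢(DAF), then L ∩ 𝓛_c ∈ 𝒢(dAF) for every c ≥ 1.*

*Proof.* A *tape* is a pair of nonempty sets S ⊆ U. Its *cells* are the nonempty sets of nodes at distance 0, 1, 2, … from S in G[U]. They can be listed by flooding. Shortest paths are induced, so the number m of cells is at most ℓ(G). A longest induced path, with S one of its ends, attains this bound.

With c registers we can store a number below 2^{cm}. A bit is read by testing whether a register meets a cell, and written by adding or removing that cell. The usual binary algorithms then implement counters.

For j ≤ 2^{cm}, let AtLeast(X, j) be the routine that tries j times in succession to remove a guessed nonempty subset from a copy of X. It can succeed exactly when |X| ≥ j. We use two sorts of certificates.

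The first has answer b ∈ {0,1}. It consists of a tape, a number n < 2^{cm}, and the registers of Lemma 3 for an automaton recognizing L. We add the check AtLeast(V, n) and the attack AtLeast(V, n + 1) to those of Lemma 3. Validity then forces n = |V|.

The picker guesses a nonempty set X and runs AtLeast(V ∖ X, n − 1). It returns exactly the singletons, which present G. So a valid certificate of this sort exists if and only if G ∈ 𝓛_c and b = L(G).

The second sort has answer 0 and consists of a tape. Its check is AtLeast(V, 2^{cm}). Its attack guesses another tape, lists both in lockstep, and succeeds if the new one has more cells. Such a certificate is valid exactly when m = ℓ(G) and G ∉ 𝓛_c.

Lemma 2 now applies. ∎

A graph of maximum degree Δ has at most 1 + Δ + ⋯ + Δ^{ℓ(G)−1} < (Δ + 1)^{ℓ(G)} nodes. So Theorem 14 implies the bounded-degree result [4, Proposition 22].

Moreover, almost all graphs belong to 𝓛_3. Split the n nodes of a uniformly random graph into ⌈(log₂ n)/2⌉ blocks of nearly equal size, and grow an induced path with one node per block. Each node of the next block extends the path independently with probability at least n^{−1/2}. The construction therefore fails with probability o(1), and when it succeeds we have n ≤ 2^{2ℓ(G)}.

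## 7 Conclusions

We have added the strict inclusion of Daf in dAF to the classification of Esparza and Reiter, contrary to their conjecture. On graphs without a fixed biclique we have determined the entire order of the seven classes, and there dAF lies strictly above DAf.

On arbitrary graphs one comparison remains, that of DAf with dAF. By Corollary 10, Theorem 14, and closure under union, every DAf-language agrees with some dAF-language on 𝓕_t ∪ 𝓛_c, for any t and c. A separation would therefore have to rely on graphs that contain arbitrarily large bicliques and whose induced paths have sublogarithmic length.

## References

1. H. L. Bodlaender, J. S. Deogun, K. Jansen, T. Kloks, D. Kratsch, H. Müller, and Z. Tuza. Rankings of graphs. *SIAM J. Discrete Math.* 11, 1998.
2. B. Courcelle. The monadic second-order logic of graphs XIV: uniformly sparse graphs and edge set quantifications. *Theor. Comput. Sci.* 299, 2003.
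3. P. Czerner, R. Guttenberg, M. Helfrich, and J. Esparza. Decision power of weak asynchronous models of distributed computing. *PODC* 2021. arXiv:2102.11630.
4. J. Esparza and F. Reiter. A classification of weak asynchronous models of distributed computing. *CONCUR* 2020. arXiv:2007.03291.
5. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17, 1988.
6. G. Itkis and L. A. Levin. Flat holonomies on automata networks. arXiv:cs/0512077.
7. P. Montealegre, M. Ríos-Wilson, J. Suomela, and G. Theyssier. On the power of alternating local certification with constant-size certificates. arXiv:2610.23694.
8. J. Nešetřil and P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *Eur. J. Combin.* 27, 2006.
9. F. T. Principato, J. Esparza, and P. Czerner. Undecidability of the emptiness problem for weak models of distributed computing. *SAND* 2025. arXiv:2504.07339.
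10. J. Rybicki, O. Verbitsky, and M. Zhukovskii. What can be computed in average anonymous networks? arXiv:2604.02192.
11. A. Segall. Distributed network protocols. *IEEE Trans. Inf. Theory* 29, 1983.
12. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26, 1988.

## A Appendix

### A.1 Proofs of Section 3

*Proof of Theorem 1.* We construct a non-counting machine, with exclusive selection, whose reachable bottom components contain only configurations with the correct consensus.

**Nondeterministic moves.** We may let a selected node choose among non-counting transition functions δ_1, …, δ_m. To implement this, give each node a counter modulo m + 1, which it increments whenever it is selected. If its counter was 0 and all its neighbors' counters equal the same i ≥ 1, it also applies δ_i.

All counters can be brought to 0 without applying any δ_i. From there, selecting each neighbor of v exactly i times, and then v, applies δ_i at v and changes no other simulated state. Thus every nondeterministic step can be realized from any counter values, and every actual step projects to at most one such step. Reachable bottom components therefore project to reachable bottom components.

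**States.** Each node stores:

- its label, a height modulo 3, and an alarm bit;
- a paint, which is blank, red, or blue;
- a parity bit and a status, which is busy or done;
- a location, a result bit, and one bit per register.

A node accepts or rejects according to the output of its stored location. It is *fresh* if it is blank, done, of parity 0, and stores the start location. Initially all nodes are fresh, alarmed, and of height 0.

We regard heights as integers. Adjacent heights will differ by at most 1, so the residues suffice to compare them. In this proof, the *parents* of a node are its lower neighbors and its *children* are its higher neighbors. A *root* is a node without parents.

An edge from a parent u to a child v is *sound* in two cases:

- their parities agree, and u is busy or v is done;
- their parities differ, u is busy, and v is done.

Otherwise the edge is *faulty*. A done parent thus forces its child along a sound edge to be done with the same parity.

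**Moves.** A selected node may stay idle or make one of the following moves.

- **(H)** An alarmed root increments its height.
- **(A1)** A node raises its alarm if it has an alarmed neighbor, is incident to a faulty edge, or is red and has a blue neighbor.
- **(A2)** An alarmed node that is a root or has an alarmed parent drops its alarm and becomes fresh.
- **(P)** A blank root becomes red or blue. A blank node copies the paint of a painted parent. A painted node whose children are all blank becomes blank.
- **(W1)** A done node whose parents all have the opposite parity flips its parity and becomes busy. It copies the location of a parent, unless it is a root. If the instruction at that location is an assignment or a guess, it updates its own register bit accordingly.
- **(W2)** A busy node whose children are all done and of its own parity becomes done. If the instruction tests X, it sets its result bit to the disjunction of its X-bit and its children's result bits. A root then advances to the next location, using its result bit for a test.

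The *wave moves* (W1) and (W2) are forbidden at nodes incident to a faulty edge.

Move (H) preserves the bound on adjacent heights. Wave moves keep all incident edges sound. Indeed, before either move all parents are busy and all children are done with the node's parity. After the move the node has the parity of its parents, and it is either busy or still has the parity of its children.

Call a configuration *clean* if it has one root and no alarm, and all nodes are fresh.

**Claim 1.** *No alarm is reachable from a clean configuration.*

As long as there is no alarm, heights are fixed and edges stay sound. Moreover, every painted non-root has a parent with the same paint. All painted nodes therefore have the paint of the root, and (A1) is never enabled.

**Claim 2.** *From a reachable configuration with an alarm, a clean configuration is reachable.*

Spread the alarm to all nodes, and fix a node r of minimum height. As long as there is another root, increment its height. This terminates, because the height of a node exceeds that of r by at most their distance. Finally, apply (A2) to all nodes in order of decreasing height.

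**Claim 3.** *If there is a faulty edge or more than one root, an alarm is reachable.*

The first case is immediate. In the second, blank all nodes in order of decreasing height. Paint one root red and the others blue, and copy paints in order of increasing height. Since the graph is connected, some edge now joins red to blue.

**Bottom components.** Let 𝓑 be a reachable bottom component. By Claims 1 and 2 it contains no alarm. By Claim 3 its configurations have one root and no faulty edge.

Take a path from the initial configuration into 𝓑, and let C follow the last configuration on it that contains an alarm. The last alarm was dropped by a root, which is therefore fresh in C. From C onward heights are fixed, and a faulty edge would stay faulty. So C already has a single root and no faulty edge. Consequently all nodes of C are done and have the same parity.

Call a configuration *resting* if it has one root and no alarm, and all nodes are done with the same parity. It encodes the program state given by the root's location and the register bits. Thus C is resting and encodes a state at the start location.

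Consider a continuation without alarms from a resting configuration. The first wave move is (W1) at the root. By induction on height, until the root makes move (W2), each node flips at most once. It does so after all its parents have flipped, and it receives the root's location.

This wave can always be completed. An unflipped node of least height can make move (W1). If there is none, a busy node of greatest height can make move (W2). When the root becomes done, soundness implies that all nodes have flipped and are done, so the configuration is resting again.

During the wave every node has executed its part of the instruction exactly once. An assignment of N(Y) to X is executed correctly because Y does not change. A test is executed correctly because every node is a descendant of the root. Any value can be obtained in a guess. Completed waves thus correspond exactly to program steps.

It follows that 𝓑 contains a resting configuration C′, which encodes a program state s reachable from the start location. Every state reachable from s is encoded by a resting configuration in 𝓑, and that configuration leads back to C′. So s lies in a bottom component of the program.

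Every configuration of 𝓑 can be reached from C′ by a path that contains a complete wave. All locations stored in it therefore belong to states of that bottom component, and have output L(G). ∎

### A.2 Proofs of Section 4

*Proof of Lemma 6.* In both parts we construct a routine Select. Given a nonempty set X, it returns the intersection of X with one of the desired classes that meet X. Repeatedly selecting and removing a class then lists the partition. We start from V in part (a), and from each layer in turn in part (b).

(a) Go through the family, and replace X by X ∩ Z whenever this set is nonempty. No step splits an atom, and the final set lies in a single atom.

(b) Assume that → leads to earlier layers; the other case is symmetric. For X ⊆ L_i, the routine Select(X) proceeds as follows.

1. Intersect X with the first class of 𝒫 that meets it.
2. For each j < i, let Y be the set of successors of X in L_j. While Y is nonempty:
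   - compute Z := Select(Y);
   - remove Z from Y;
   - if some node of X has a successor in Z, discard from X all nodes that have none.
3. Return X.

We prove correctness by induction on i. Each Z consists of all nodes of some type θ in the initial value of Y. Since X only shrinks, a node of X has a successor in Z exactly when it has a successor of type θ. So each step keeps or discards nodes of equal type together, and leaves X nonempty. At the end, the remaining nodes agree on every type θ that was processed, and have no successors of other types. They also agree on 𝒫, and so they have the same type.

It remains to remove the recursion. By relisting the layers, a program can find the first layer that meets a given set, and the layer after a given one. A pending call holds nonempty sets X ⊆ L_i and Y ⊆ L_j, and waits for a call that works in L_j. Both i and j therefore decrease strictly along the call stack.

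Store the union of all pending sets X in one register, and the union of all pending sets Y in another. To resume the most recent caller, extract from each register its part in the first layer that it meets. These parts are the caller's X and Y, and they determine i and j. There is only one recursive call site, so no return address is needed. If the two registers are empty, the outermost call has finished. ∎

### A.3 Proofs of Section 5

*Proof of Lemma 11.* Suppose that a DaF-automaton with liberal selection accepts G and rejects G′, and that both graphs contain a cycle. Choose s ≥ 1 and schedules of length s after which all nodes of G accept and all nodes of G′ reject.

Let {u, v} be an edge on a cycle of G. Take copies G_{−s}, …, G_s of G without this edge, and add the edges {u_i, v_{i+1}} for −s ≤ i < s. The result is connected. Build the same chain from G′, and join a node of G_s to a node of G′_s.

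In every copy with |i| < s, the neighbors of a node correspond bijectively to its neighbors in the original graph. Apply the two schedules simultaneously in all copies. By induction on j, after j steps the copies with |i| ≤ s − j are in the same configuration as their originals.

After s steps, the nodes of G_0 have thus halted in accepting states, and those of G′_0 in rejecting states. A strongly fair extension of this schedule never reaches a consensus, a contradiction. ∎
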